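\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Isolation for Ricci-flat ALE manifolds]{A short proof of the isolation theorem for Ricci-flat ALE manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with better constants, of the lower bound of Branca and Kr\"oncke for the Weyl functional of a non-flat Ricci-flat asymptotically locally Euclidean (ALE) manifold. Instead of the Weyl tensor we estimate the trace-free Hessian of a function with constant Laplacian. In dimension four the bound follows from the Gauss-Bonnet formula.
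\end{abstract}

\maketitle

\section{Introduction and main results}

The curvature of an Einstein metric is determined by its Einstein constant and its Weyl tensor $\W$. In many settings $\W$ cannot be small in the scale-invariant norm $L^{n/2}$ unless it vanishes. For compact manifolds of positive scalar curvature, such \emph{isolation} results were proved by Singer \cite{Singer} and, with the optimal constant in dimension four, by Gursky and LeBrun \cite{GL}. For Ricci-flat manifolds with Euclidean volume growth they go back to Bando, Kasue and Nakajima \cite{BKN} and to Shen \cite{Shen}; see \cite{Carron,He} for later developments.

Branca and Kr\"oncke obtained an explicit bound in the \emph{asymptotically locally Euclidean} (ALE) case. Let $\Gamma$ be the group at infinity and, with $\Gamma(\cdot)$ denoting Euler's function, set
\[
\sigma:=\pi n(n-2)\left(\frac{\Gamma(\frac n2)}{\Gamma(n)}\right)^{\frac2n}|\Gamma|^{-\frac2n}.
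\]
Theorem 1.1 of \cite{BK} states that a non-flat Ricci-flat ALE manifold, whose dimension $n$ is necessarily even and at least four, satisfies
\begin{equation}\label{e-BK}
\|\W\|_{L^{n/2}}\geq \frac{B(n)}{C(n)}\,\sigma .
\end{equation}
Here $B(4)=\frac43$ and $B(n)=\frac{n-1}{2(n-3)}$ for $n\geq6$, while
\[
C(4)=\frac{\sqrt6}{4},\qquad C(6)=\frac{\sqrt{70}}{2\sqrt3},\qquad
C(n)=2+\frac{n(n-1)-4}{2\sqrt{n(n-1)(n+1)(n-2)}}\quad\text{for }n\geq8.
\]
Our purpose is to prove the following stronger statement by simpler means.

\begin{theorem}\label{t-main}
Let $(M,g)$ be a non-flat Ricci-flat ALE manifold of dimension $n$. Then
\[
\|\W\|_{L^{2}}\geq\sqrt6\,\sigma\quad\text{if }n=4,
\qquad\qquad
\|\W\|_{L^{n/2}}\geq\frac{\sigma}{\sqrt2}\quad\text{if }n\geq5.
\]
\end{theorem}

\begin{rem}
Theorem \ref{t-main} implies \eqref{e-BK} in every dimension. Indeed $B(4)/C(4)=\frac89\sqrt6$, while for $n\geq6$ we have $B(n)\leq\frac56$ and $C(n)>2$, so that $B(n)/C(n)<\frac5{12}<\frac1{\sqrt2}$.
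\end{rem}

The proof in \cite{BK} works with a power of $|\W|$. It requires the Bochner-Weitzenb\"ock formula for $\W$, the refined Kato inequality of \cite{BKN}, and the algebraic estimates for a cubic expression in $\W$ that produce $C(n)$ (see \cite{Huisken}). The integration by parts is then justified by the optimal decay theorem of \cite{KS}, the analyticity of Einstein metrics and Sard's theorem. General vanishing theorems such as those of Pigola and Veronelli \cite{PV} offer another way to carry out this last step, but they take the resulting differential inequality as input and they too rely on an improved decay estimate.

None of these tools is needed here. We solve $\Delta u=2n$ with $u$ asymptotic to the square of the radius, and consider $h=\nabla^2u-2g$. This tensor decays at infinity, solves a linear equation with potential $\W$, and vanishes only if $g$ is flat. The Cauchy-Schwarz inequality and a single integration by parts then bound $\W$ from below. The outside inputs are the Sobolev inequality that defines $\sigma$, also used in \cite{BK}, and the standard solvability of the scalar Poisson equation. In dimension four no analysis is required, since $\|\W\|_{L^2}^2/(3\sigma^2)$ is an integer by the Gauss-Bonnet formula.

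The function $u$ and its trace-free Hessian were used in dimension four by Biquard and Hein \cite{BH} to study the renormalized volume. It is known that $h$ is the infinitesimal Einstein deformation induced by rescaling; see \cite{BH,Ozuch}. Estimating the Einstein operator by the Sobolev and H\"older inequalities is the method behind the \emph{stability} criteria of \cite{BK}. Our observation is that this estimate, applied to $h$, already gives \emph{isolation}.

\begin{rem}
The stability criterion for Ricci-flat ALE manifolds in \cite{BK} assumes that $n\geq6$ and $\|\W\|_{L^{n/2}}\leq\sigma/(2s(n))$, where $s(n)^2=1-\frac{2}{n(n+1)}$. Since $2s(n)>\sqrt2$, Theorem \ref{t-main} shows that only flat metrics satisfy this assumption. Thus that criterion follows as well.
\end{rem}

Section \ref{s-prel} sets up the notation and states the two analytic results that we quote. Section \ref{s-proof} contains the proof of Theorem \ref{t-main}, first for $n\geq5$ and then for $n=4$.

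\section{Preliminaries}\label{s-prel}

Manifolds are connected, $\Delta=\operatorname{tr}\nabla^2$, and components refer to a local orthonormal frame, with $R_{ij}=R_{ikjk}$. As in \cite{BK}, the norm is $|\W|^2=W_{ijkl}W_{ijkl}$, and for a symmetric $2$-tensor $h$ we write $(\mathring Wh)_{ij}=W_{ipjq}h_{pq}$. On a Ricci-flat manifold $\W$ is the full curvature tensor, and it is divergence-free by the second Bianchi identity. Denoting covariant derivatives of a function $u$ by indices and commuting them twice, we get
\[
u_{ijkk}=u_{ikjk}+W_{lijk}u_{lk}=u_{kkij}+2W_{lijk}u_{lk}.
\]
This is the classical identity
\begin{equation}\label{e-comm}
\Delta\nabla^2u+2\mathring W\nabla^2u=\nabla^2\Delta u.
\end{equation}

\subsection{ALE manifolds}

\begin{defi}[ALE manifold]
Let $\Gamma\subset SO(n)$ be a finite group acting freely on $\mathbb S^{n-1}$. A complete manifold $(M^n,g)$ is ALE of order $\tau>0$, with group $\Gamma$ at infinity, if the complement of a compact set can be identified with $(\R^n\setminus\overline B_1)/\Gamma$ so that $\partial^k(g_{ij}-\delta_{ij})=O(r^{-\tau-k})$ for all $k\geq0$.
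\end{defi}

We may decrease $\tau$, and so we assume $0<\tau<1$. Fix a smooth function $\rho\geq1$ on $M$ that equals $r$ outside a compact set. Directly from the definition,
\begin{equation}\label{e-asym}
|\W|=O(\rho^{-2-\tau}),\qquad |\nabla^k(\nabla^2\rho^2-2g)|=O(\rho^{-\tau-k}),
\end{equation}
and the asymptotic volume ratio
\[
\AVR(M):=\lim_{s\to\infty}\frac{\operatorname{Vol}(B_s(x))}{\operatorname{Vol}(B_s\subset\R^n)}
\]
equals $1/|\Gamma|$. Hence the Sobolev inequality of Balogh and Krist\'aly for manifolds with $\Ric\geq0$, which builds on \cite{Brendle}, takes the following form.

\begin{theorem}[Theorem 1.2 of \cite{BaKr}]\label{t-sob}
Let $(M,g)$ be an ALE manifold with $n\geq3$ and $\Ric\geq0$, and let $p=\frac{2n}{n-2}$. Every compactly supported Lipschitz function $f$ satisfies
\[
\sigma\|f\|_{L^p}^2\leq\int_M|\nabla f|^2\,dV_g.
\]
\end{theorem}

The second result belongs to the linear theory of the scalar Laplacian and involves no curvature assumption.

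\begin{theorem}[Theorem 6.10 of \cite{Marshall}; Theorem 2.11 of \cite{CH}]\label{t-poisson}
Let $(M,g)$ be an ALE manifold with $n\geq3$, and let $1<\beta<2$. If $F$ is smooth and $|F|+\rho|\nabla F|=O(\rho^{\beta-2})$, then $\Delta v=F$ has a smooth solution with $|\nabla^2v|=O(\rho^{\beta-2})$.
\end{theorem}

In the references this is stated as the surjectivity of $\Delta:C^{2,\alpha}_\beta\to C^{0,\alpha}_{\beta-2}$ for every non-exceptional weight $\beta>2-n$. The exceptional weights of $\R^n/\Gamma$ are degrees of homogeneous harmonic functions on $\R^n\setminus\{0\}$, hence integers.

\section{Isolation results for the Weyl functional on Ricci-flat ALE manifolds}\label{s-proof}

Throughout this section $(M,g)$ is a Ricci-flat ALE manifold of dimension $n\geq4$. We begin with a variant of the usual vanishing argument (compare \cite{Shen,PV,He}). Truncating at a multiple of the standard barrier $\rho^{-a}$ takes care of the end of $M$ and of the zero set at the same time, and any polynomial decay rate suffices.

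\begin{lemma}\label{l-van}
Let $V,w\geq0$ be continuous functions on $M$ with $V=o(\rho^{-2})$ and $w=O(\rho^{-\delta})$ for some $\delta>0$. Suppose that, on $\{w>0\}$, the function $w$ is smooth and $\Delta w\geq-Vw$. If $\|V\|_{L^{n/2}}<\sigma$, then $w\equiv0$.
\end{lemma}

\begin{proof}
Let $\psi=\rho^{-a}$ with $0<a<\min\{\delta,n-2\}$. At infinity,
\[
\Delta\psi+V\psi=\big(-a(n-2-a)+o(1)\big)\rho^{-a-2},
\]
so the positive part $E=(\Delta\psi+V\psi)_+$ has compact support. For $\eps>0$ let $f=(w-\eps\psi)_+$. Since $w/\psi\to0$ at infinity, $f$ is Lipschitz and supported in a compact subset of $\{w>0\}$. Where $f>0$ we have
\[
-\Delta(w-\eps\psi)\leq Vw+\eps\Delta\psi=Vf+\eps(\Delta\psi+V\psi)\leq Vf+\eps E.
\]
Multiply by $f$ and integrate by parts. Theorem \ref{t-sob} and H\"older's inequality, with $p'=\frac{2n}{n+2}$, give
\[
\sigma\|f\|_{L^p}^2\leq\int_M|\nabla f|^2\,dV_g\leq\|V\|_{L^{n/2}}\|f\|_{L^p}^2+\eps\|E\|_{L^{p'}}\|f\|_{L^p}.
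\]
Thus $(\sigma-\|V\|_{L^{n/2}})\|f\|_{L^p}\leq\eps\|E\|_{L^{p'}}$. As $\eps$ decreases to $0$, the right-hand side tends to $0$ while $f$ increases to $w$. Therefore $w\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} for $n\geq5$]
We assume $\sqrt2\,\|\W\|_{L^{n/2}}<\sigma$ and show that $g$ is flat. By \eqref{e-asym}, Theorem \ref{t-poisson} applies to $F=2n-\Delta\rho^2$ with $\beta=2-\tau$. If $v$ is the resulting solution, then $u=\rho^2+v$ satisfies
\[
\Delta u=2n,\qquad h:=\nabla^2u-2g=O(\rho^{-\tau}).
\]
Since $\mathring Wg=\Ric=0$, identity \eqref{e-comm} yields $\Delta h=-2\mathring Wh$.

At a given point, diagonalize $h$ and call its eigenvalues $\lambda_i$. Both $W_{ikik}$ and $W_{ikki}=-W_{ikik}$ contribute to $|\W|^2$, so by the Cauchy-Schwarz inequality
\[
\langle\mathring Wh,h\rangle=\sum_{i,k}W_{ikik}\lambda_i\lambda_k\leq\Big(\sum_{i,k}W_{ikik}^2\Big)^{\frac12}|h|^2\leq\frac1{\sqrt2}|\W||h|^2.
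\]
Where $h\neq0$ we have $|\nabla|h||\leq|\nabla h|$, and hence
\[
|h|\,\Delta|h|\geq\langle\Delta h,h\rangle\geq-\sqrt2\,|\W||h|^2.
\]
Lemma \ref{l-van}, with $w=|h|$ and $V=\sqrt2\,|\W|$, shows that $h\equiv0$.

Consequently $\mathcal L_{\nabla u}g=4g$. The local flow $\phi_t$ of $\nabla u$ therefore satisfies $\phi_t^*g=e^{4t}g$, so that $|\W|^2\circ\phi_t=e^{-8t}|\W|^2$. Differentiating at $t=0$, we obtain
\[
\langle\nabla u,\nabla|\W|^2\rangle=-8|\W|^2.
\]
The function $|\W|^2$ tends to zero at infinity, so it attains its maximum. At a maximum point the left-hand side vanishes, and thus $\W\equiv0$.
\end{proof}

\subsection{Isolation \emph{via} the Gauss-Bonnet formula in dimension four}

The argument above is valid for $n=4$, but its constant is then smaller than the one in \eqref{e-BK}. We use instead the Gauss-Bonnet formula for Ricci-flat ALE four-manifolds (see \cite{Nakajima}):
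\begin{equation}\label{e-GB}
\int_M|\W|^2\,dV_g=32\pi^2\left(\chi(M)-\frac1{|\Gamma|}\right).
\end{equation}
This is the limit as $R\to\infty$ of Chern's formula \cite{Chern} on $\{\rho\leq R\}$, and it holds for any order $\tau>0$, whether or not $M$ is orientable. Indeed, the boundary term is scale invariant, so it tends to its value $1/|\Gamma|$ on the unit sphere of $\R^4/\Gamma$.

Deducing energy bounds from \eqref{e-GB} is a familiar device; see \cite[Corollary B]{Wright} for the anti-self-dual case. The volume argument for coverings below is also standard (compare \cite{Anderson}). The preprint \cite{OrderTwo} classifies the case $|\Gamma|=2$, but we need only an elementary topological fact about that case.

\begin{proof}[Proof of Theorem \ref{t-main} for $n=4$]
Here $\sigma^2=32\pi^2/(3|\Gamma|)$, so \eqref{e-GB} reads
\[
\|\W\|_{L^2}^2=3\sigma^2\big(|\Gamma|\,\chi(M)-1\big).
\]
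In particular $\chi(M)\geq1$, and it suffices to prove that $|\Gamma|\,\chi(M)\geq3$. This is clear if $|\Gamma|\geq3$.

A connected covering of $M$ with $d$ sheets has $\AVR\geq d/|\Gamma|$, because the preimage of $B_s(x)$ lies in a ball of radius $s+\mathrm{const}$. If $d=|\Gamma|$, the covering is flat by the Bishop-Gromov theorem. As $g$ is not flat, $M$ has no connected covering with $|\Gamma|$ sheets. This excludes $|\Gamma|=1$.

Let $|\Gamma|=2$ and use $\Z_2$ coefficients. For large $R$, the compact manifold $X=\{\rho\leq R\}$ is a deformation retract of $M$, with boundary $\mathbb{RP}^3$. Since $M$ has no connected double covering, $H^1(X)=0$. The exact sequence
\[
0\to H^1(X,\partial X)\to H^1(X)\to H^1(\mathbb{RP}^3)\to H^2(X,\partial X)
\]
then gives $H^1(X,\partial X)=0$ and $H^2(X,\partial X)\neq0$. By Lefschetz duality, $H_3(X)=0$ and $H_2(X)\neq0$. Hence $\chi(M)=1+\dim H_2(X)\geq2$, and $|\Gamma|\,\chi(M)\geq4$.
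\end{proof}

\begin{rem}
Lemma \ref{l-van} also shortens the original route. Grant the Bochner-Weitzenb\"ock formula, the refined Kato inequality and the cubic estimate used in \cite{BK}. Where $\W\neq0$, they combine to give
\[
|\W|\,\Delta|\W|\geq\frac{2}{n-1}\big|\nabla|\W|\big|^2-2C(n)|\W|^3.
\]
Thus $w=|\W|^q$ with $q=\frac{n-3}{n-1}$ satisfies $\Delta w\geq-2qC(n)|\W|w$ there. The lemma yields \eqref{e-BK} for all even $n\geq4$ at once, with $B(4)$ improved to $\frac32$, and without optimal decay, analyticity or Sard's theorem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Anderson} M.~T. Anderson. On the topology of complete manifolds of nonnegative Ricci curvature. \emph{Topology}, 29:41--55, 1990.

\bibitem{BaKr} Z.~M. Balogh and A.~Krist\'aly. Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature. \emph{Math. Ann.}, 385:1747--1773, 2023.

\bibitem{BKN} S.~Bando, A.~Kasue, and H.~Nakajima. On a construction of coordinates at infinity on manifolds with fast curvature decay and maximal volume growth. \emph{Invent. Math.}, 97:313--349, 1989.

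\bibitem{BH} O.~Biquard and H.-J. Hein. The renormalized volume of a 4-dimensional Ricci-flat ALE space. \emph{J. Differential Geom.}, 123, 2023. arXiv:1901.03647.

\bibitem{BK} L.~Branca and K.~Kr\"oncke. Some isolation and stability results for Einstein manifolds. arXiv:2506.13248, 2025.

\bibitem{Brendle} S.~Brendle. Sobolev inequalities in manifolds with nonnegative curvature. \emph{Comm. Pure Appl. Math.}, 76:2192--2218, 2023.

\bibitem{Carron} G.~Carron. Some old and new results about rigidity of critical metric. arXiv:1012.0685, 2010.

\bibitem{Chern} S.-S. Chern. On the curvatura integra in a Riemannian manifold. \emph{Ann. of Math.}, 46:674--684, 1945.

\bibitem{CH} R.~J. Conlon and H.-J. Hein. Asymptotically conical Calabi-Yau manifolds, I. \emph{Duke Math. J.}, 162:2855--2902, 2013. arXiv:1205.6347.

\bibitem{GL} M.~J. Gursky and C.~LeBrun. On Einstein manifolds of non-negative sectional curvature. \emph{Ann. Global Anal. Geom.}, 17:315--328, 1999.

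\bibitem{He} F.~He. Some rigidity results for noncompact gradient steady Ricci solitons and Ricci-flat manifolds. arXiv:1311.4515, 2013.

\bibitem{Huisken} G.~Huisken. Ricci deformation of the metric on a Riemannian manifold. \emph{J. Differential Geom.}, 21:47--62, 1985.

\bibitem{KS} K.~Kr\"oncke and \'A.~Szab\'o. Optimal coordinates for Ricci-flat conifolds. \emph{Calc. Var. Partial Differential Equations}, 63(7), 2024.

\bibitem{Marshall} S.~P. Marshall. \emph{Deformations of special Lagrangian submanifolds}. D.Phil. thesis, University of Oxford, 2002.

\bibitem{Nakajima} H.~Nakajima. Self-duality of ALE Ricci-flat 4-manifolds and positive mass theorem. In \emph{Recent Topics in Differential and Analytic Geometry}, Adv. Stud. Pure Math. 18-I, pages 385--396, 1990.

\bibitem{Ozuch} T.~Ozuch. Integrability of Einstein deformations and desingularizations. \emph{Comm. Pure Appl. Math.}, 77, 2024.

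\bibitem{PV} S.~Pigola and G.~Veronelli. Remarks on $L^p$-vanishing results in geometric analysis. \emph{Internat. J. Math.}, 23, 2012. arXiv:1011.5413.

\bibitem{Shen} Z.~Shen. Some rigidity phenomena for Einstein metrics. \emph{Proc. Amer. Math. Soc.}, 108:981--987, 1990.

\bibitem{Singer} M.~A. Singer. Positive Einstein metrics with small $L^{n/2}$-norm of the Weyl tensor. \emph{Differential Geom. Appl.}, 2:269--274, 1992.

\bibitem{Wright} E.~P. Wright. Quotients of gravitational instantons. \emph{Ann. Global Anal. Geom.}, 41:91--108, 2012.

\bibitem{OrderTwo} The order-two case of the Bando-Kasue-Nakajima conjecture. Preprint, arXiv:2612.35439, 2026.

\end{thebibliography}

\end{document}
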